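# Top quark enhanced R-parity violating contributions to the quark electric and chromoelectric dipole moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the complete dependence on the top Yukawa coupling of the two-loop electric dipole moments generated by a pair of lepton number violating trilinear couplings, at leading order in the inverse superpartner mass. When the top quark propagates in the second loop, the longitudinal $W$ boson gives a double logarithm that is absent from the known Barr-Zee formula. It dominates the generation changing effects, and it also produces a chromoelectric moment. Charged Higgs, sfermion and higgsino contributions are included. The soft R-parity violating terms are found to be enhanced by $\tan\beta$. For superpartners at 1 TeV, the published neutron bound on the CP violating part of $\lambda'^*_{i31}\lambda'_{i33}$ improves from 18 to 0.27, and to 0.034 with soft terms at $\tan\beta=40$.

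## I. Introduction

Electric dipole moments (EDMs) are among the sharpest tests of CP violation beyond the standard model. For the neutron, the present limit is $|d_n|<1.8\times10^{-26}\,e$ cm [3]. In supersymmetry, trilinear R-parity violating (RPV) couplings first generate an EDM at two loops [4,5].

Yamanaka, Sato and Kubota [1] computed the Barr-Zee diagrams with $W$ and $Z$ exchange. They used the Cabibbo-Kobayashi-Maskawa (CKM) matrix in the $W$ diagram to bound products of couplings that change generation. Altmannshofer, Dev, Soni and Xu [2] recently confirmed the formulae and updated the bounds. In their result, written in the down quark mass basis, only the diagonal coupling $\lambda'_{ikk}$ survives at the external vertex. Both papers treat the up-type quark in the second loop as massless, and both omit the soft RPV terms.

That quark can be the top, and its mass changes the result qualitatively. The charged current is no longer conserved, so the slepton communicates with the external line through the longitudinal $W$. The purpose of this paper is to compute this effect and every other two-loop term that depends on the top Yukawa coupling.

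Some ingredients have precedents.

- Two-loop RPV diagrams with charged Higgs bosons were noted in Ref. [5], but have been regarded as negligible [2].
- A one-loop top diagram with a *bilinear* RPV coupling was computed in Ref. [6]. It supplies our counterterm.
- Neutralino and gluino diagrams were studied in Ref. [7].
- Top enhanced charged Higgs effects in R-parity conserving models were found in Ref. [8].
- Double logarithms from two-step operator mixing are familiar in effective field theory [9].

Section II gives the interactions, and Section III classifies the diagrams. Sections IV, V and VI treat the exchange of the $W$ boson, the charged Higgs boson and the higgsino. Section VII contains the final formula and the constraints, and Section VIII concludes.

## II. RPV interactions

With $A\cdot B=A^1B^2-A^2B^1$, the superpotential in the down quark mass basis is

$$
\begin{aligned}
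W={}&\tfrac12\lambda_{ijk}L_i\!\cdot\! L_jE^c_k+\lambda'_{ijk}L_i\!\cdot\! Q_jD^c_k+h^e_jH_d\!\cdot\! L_jE^c_j+h^d_jH_d\!\cdot\! Q_jD^c_j\\
&+h_tV_{tj}\,Q_j\!\cdot\! H_uT^c-\mu H_d\!\cdot\! H_u .
\end{aligned}\tag{1}
$$

We take the sfermion masses to be independent of generation. Each soft trilinear term in the potential is the corresponding term of Eq. (1) multiplied by $A_f$, $A_t$ or, for RPV terms, $A_\rho$.

Fix the index $i$, and let $\Phi=(-\tilde e_i^*,\tilde\nu_i^*)$ have mass $M$. Set $\rho_{jk}=\lambda'^*_{ijk}$ for quarks. For leptons set $\rho_{jk}=\lambda^*_{ijk}$ and $V=1$. Let $H$ be the light Higgs doublet, which contains the Goldstone boson $G^+$, and let $H'$ be the heavy doublet, of mass $M_H$. With $y=\sqrt2m/v$ and $v=246$ GeV, the charged couplings are

$$
\begin{aligned}
\mathcal L={}&-\bar u\left[V\rho\,\Phi^++Vy_d(G^+-\tan\beta\,H'^+)\right]P_Rd\\
&+\bar d\,V^\dagger y_uP_Ru\,(G^-+\cot\beta\,H'^-)-\frac g{\sqrt2}\bar u\gamma^\mu VP_Ld\,W^+_\mu+{\rm H.c.}
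\end{aligned}\tag{2}
$$

For a down-type quark or charged lepton $f$ of generation $j$, write $\rho_f=\rho_{jj}$. Its scalar partners appear in the potential through

$$
\left[A_\rho\rho_f^*\Phi^\dagger+y_f(A_f-\mu^*\tan\beta)H^\dagger-y_f(A_f\tan\beta+\mu^*)H'^\dagger\right]\tilde f_L\tilde f_R^*+{\rm H.c.},\tag{3}
$$

where $\tilde f_L$ is the doublet. The stop mixing term is $m_tX_t\tilde t_L\tilde t_R^*+{\rm H.c.}$, with $X_t=A_t-\mu^*\cot\beta$.

The CKM matrix will enter only through

$$
\xi_{uk}=V^*_{uk}(V\rho)_{uk},\qquad \sum_u\xi_{uk}=\rho_{kk},\tag{4}
$$

where $u$ runs over the up-type flavors. For a down-type quark $f$ of generation $k$ we write $\xi_f=\xi_{tk}$. For a lepton, $\xi_f=0$.

We use $D_\mu=\partial_\mu+ieQA_\mu+ig_sG_\mu$ and $\sigma F=\sigma^{\mu\nu}F_{\mu\nu}$. The EDM $d$ and the chromo-EDM $\tilde d$ are defined by

$$
\mathcal L=-\tfrac i2\,\bar\psi\,(d\,\sigma F+g_s\tilde d\,\sigma G)\gamma_5\psi .\tag{5}
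$$

A term $c\,\bar\psi\sigma FP_R\psi+{\rm H.c.}$ therefore gives $d=-2\,{\rm Im}\,c$.

We compute $d^{(t)}=d-d|_{y_t=0}$, and likewise $\tilde d^{(t)}$. These contain all generation changing effects, since $V$ drops out of Eq. (1) when $y_t=0$. We work at second order in the RPV couplings and first order in the light fermion Yukawa couplings. We neglect $m_u$, $m_c$ and the mass of the external fermion. The final result is the leading term in $v^2/M_S^2$, where $M_S$ stands for the superpartner and heavy Higgs masses.

## III. Classification of the two-loop diagrams

We keep the auxiliary fields, so that the matter interactions are cubic. We impose $\langle\tilde\nu_i\rangle=0$ including loops, and we renormalize the off-diagonal quark self-energies on shell.

Since its Yukawa coupling is neglected, the external right-handed fermion ends on an RPV vertex $A$. Lepton number then requires a conjugate vertex $\bar A$, joined to $A$ by an $L_i$ line. The singlet line leaving $\bar A$ ends on a Yukawa vertex $Y$, which supplies a factor $m_f$. The remaining matter doublet lines can be connected in two ways.

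**(i) The doublet of $A$ joins $\bar A$, and that of $Y$ continues to the external fermion.** The vertices $A$ and $\bar A$ then form a loop. Unless $m_f$ is the external mass, the line from $Y$ must change generation, which requires the emission of a charged field.

This field cannot end on the $A\bar A$ loop, whose other two legs have equal charge. It cannot end on a singlet line without a further light Yukawa coupling. The second loop is thus connected to the first by a single quark propagator. One of the two loops is then an off-diagonal self-energy on an external leg, and it is cancelled by its counterterm.

**(ii) The doublet of $A$ continues to the external fermion, and $\bar A$ and $Y$ form a closed inner loop.** Diagrams with a sneutrino tadpole vanish. In the others, the inner loop mixes $L_i$ with a member of a gauge or Higgs supermultiplet, and both fields end on the external line.

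If these two fields are neutral, only down-type matter fields occur and $y_t$ does not appear. If they are charged, there are three possibilities:

- $\Phi^+$ mixes with $W^+$, and an up-type quark runs in the second loop.
- $\Phi^+$ mixes with $H'^+$, and the top quark runs in the second loop.
- $e_i$ mixes with a chargino, and an up-type squark runs in the second loop.

In the last case each loop contains a heavy propagator, and the leading term has exactly one power of $v$. It can depend on $y_t$ only through the higgsino–stop vertex, with the one power of $v$ used for stop mixing. Any dependence on $y_t$ in a wino diagram or in the inner loop costs two more powers of $v$.

## IV. Diagrams with W boson exchange

We work in unitary gauge and in a constant background field [10], with $P_\mu=iD_\mu$. Each kernel is a straight-line gauge phase times a translation invariant function. We denote the Fourier transform of the latter by $\simeq$. To first order in $F$,

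$$
f(P^2)\simeq f(k^2),\qquad P_\mu O\simeq k_\mu O-\frac{ieQ}2F_{\mu\nu}\frac{\partial O}{\partial k_\nu}.\tag{6}
$$

The last term changes sign for $OP_\mu$. Writing $\hat k=\gamma^\mu k_\mu$, we have $\hat P^2=P^2-\frac12eQ\,\sigma F$, and the fermion propagator is

$$
S\simeq i\frac{\hat k+m}{k^2-m^2}+\frac{ieQ}4\frac{\{\sigma F,\hat k+m\}}{(k^2-m^2)^2}.\tag{7}
$$

On massless external spinors $\hat P^2=0$. A chirality flipping kernel $\Sigma_0(p^2)+\sigma F\,\Sigma_1(p^2)$ therefore gives

$$
c=\Sigma_1(0)+\tfrac12eQ\,\Sigma_0'(0).\tag{8}
$$

Below, $s=-k^2$, and all integrals over $s$ and $z$ run over $(0,\infty)$ and $(0,1)$.

### A. Inner fermion loop

Let the loop contain an up-type fermion $a$ and a down-type fermion $j$, with $Q_a-Q_j=1$ and $n_c$ colors. The mixing is

$$
i\mathcal L_{\rm mix}=\frac{g\,n_c}{\sqrt2}\,\xi^*_{aj}\,\Phi^-T^\mu W^+_\mu,\qquad
T^\mu=\int\!\frac{d^4l}{(2\pi)^4}{\rm Tr}\left[P_LS_a(l+k)\gamma^\mu P_LS_j(l)\right].
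$$

Split $F=F_L+F_R$ according to $\sigma FP_{L,R}=\sigma F_{L,R}$. The traces needed are

$$
{\rm Tr}[P_L\sigma F\gamma^\alpha\gamma^\mu]=-8iF_L^{\alpha\mu},\qquad
{\rm Tr}[P_L\gamma^\alpha\sigma F\gamma^\mu]=8iF_R^{\alpha\mu}.
$$

With $D=z(1-z)s+(1-z)m_a^2+zm_j^2$, and after minimal subtraction at the scale $\mu_R$,

$$
T^\mu=-\frac{im_j}{16\pi^2}\left\{\zeta k^\mu+2iek_\alpha\!\int\!\frac{dz}D\left[Q_az(1-z)(F_L-F_R)+2Q_jz^2F_L\right]^{\alpha\mu}\right\},
$$

$$
\zeta=-2\int dz\,z\ln\frac D{\mu_R^2}.\tag{9}
$$

By Eq. (6), $\zeta k^\mu$ corresponds to $\zeta(P^2)P^\mu+2iek_\alpha F^{\alpha\mu}\int dz\,z^2(1-z)/D$. Collecting the terms,

$$
\mathcal L_{\rm mix}=-\frac{n_cy_jm_W\xi^*_{aj}}{16\pi^2}\,\Phi^-\left[\zeta(P^2)P^\mu-2iek_\alpha(K_RF_R-K_LF_L)^{\alpha\mu}\right]W^+_\mu ,\tag{10}
$$

where

$$
K_{R,L}=\int dz\,\frac{z(1\mp z)\,q(z)}D,\qquad q(z)=Q_a(1-z)+Q_jz .
$$

The terms with an explicit field strength form the known Barr-Zee vertex. The first term is the longitudinal mixing. We write it as $-m_W\Phi^-Z(P^2)P\cdot W^+$, which defines $Z$.

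### B. Second loop

The $W$ field is sourced by $j^\mu=(g/\sqrt2)V^*_{uk}\bar d_k\gamma^\mu P_Lu$.

**Transverse part.** Here we may set $F=0$ everywhere except in the vertex, and replace $W^\mu$ by $j^\mu/(m_W^2-k^2)$. The $k^\mu k^\nu$ part of the propagator drops out by antisymmetry.

We contract the $u$ fields and use the angular average $k_\alpha F^{\alpha\mu}\gamma_\mu\hat k\to\frac i4k^2\sigma F$. Only $F_R$ survives next to $P_R$, and we find

$$
d^{T}_k=\frac{e\,g^2}{2(16\pi^2)^2}\sum_{a,j,u}n_cm_j\,{\rm Im}(\xi_{uk}\xi^*_{aj})\int\frac{ds\;s^2K_R}{(s+M^2)(s+m_W^2)(s+m_u^2)} .\tag{11}
$$

In this subsection $m_u$ is the mass of the quark $u$ in the second loop. For $m_u=0$, Eq. (11) is Eq. (31) of Ref. [2]. It also agrees with Ref. [1], up to an overall sign convention.

**Longitudinal part.** In a constant background, the divergence of the $W$ field equation is exactly $m_W^2P\cdot W^+=P\cdot j$. The commutator from the kinetic term cancels against the magnetic coupling of the $W$. The quark equations of motion then give

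$$
m_WP\cdot W^+=y_uV^*_{uk}\,\bar d_kP_Ru .\tag{12}
$$

The accompanying contact term cancels the $u$ propagator. It leaves a scalar loop at coincident points, which has no term linear in $F$ and gives no dipole.

Integrating out $\Phi^+$ produces the interaction

$$
\mathcal L=(\bar uP_Rd_k)\,\mathcal D(P^2)\,(\bar d_kP_Ru),\qquad
\mathcal D=\frac{\xi_{uk}\,y_u\,Z}{s+M^2}.\tag{13}
$$

We close the $u$ line with Eq. (7), and expand in the external momentum:

$$
\Sigma_1(0)=-\frac{eQ_um_u}{32\pi^2}\int\frac{ds\,s\,\mathcal D}{(s+m_u^2)^2},\qquad
\Sigma_0'(0)=\frac{m_u}{16\pi^2}\int\frac{ds\,s\,m_u^2\,\mathcal D}{(s+m_u^2)^3}.
$$

Only the top quark contributes. For an external gluon, both quark charges are replaced by 1 and $e$ by $g_s$. A single gluon cannot attach to the inner loop, whose other legs are color singlets. Equation (8) then yields

$$
d^L_k=\frac{e\,m_t}{16\pi^2}\,{\rm Im}\!\int\! ds\,\mathcal D\,w_\gamma,\qquad
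\tilde d^L_k=\frac{m_t}{16\pi^2}\,{\rm Im}\!\int\! ds\,\mathcal D\,w_g,\tag{14}
$$

$$
w_\gamma=\frac{s\,(\frac23s+m_t^2)}{(s+m_t^2)^3},\qquad w_g=\frac{s^2}{(s+m_t^2)^3}.\tag{15}
$$

Equations (11) and (14) extend the $W$ exchange formula to an arbitrary mass in the second loop. Since $Z$ is logarithmic in $s$, Eq. (14) contains a double logarithm.

There are two checks. First, once the tadpole vanishes, gauge invariance allows $W^+$ and $G^+$ to appear only as $P_\mu G^+-m_WW^+_\mu$. The Goldstone mixing must therefore be $k^2Z$. For massless inner fermions, Eq. (2) gives it directly as $k^2n_cy_j\xi_{aj}^*[2-\ln(s/\mu_R^2)]/16\pi^2$, in agreement with Eq. (9).

Second, for $\mathcal D\propto1/(s+M^2)$ the two integrals in Eq. (14) are proportional to $\frac23(L-\frac34)$ and $L-\frac32$, where $L=\ln(M^2/m_t^2)$. These are the known charged Higgs functions of $b\to s\gamma$ and $b\to sg$ at large mass [11].

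## V. Charged Higgs exchange and renormalization

The inner loop also generates a mixing $\Phi^-\Pi(P^2)H'^+$. No term linear in $F$ can be built from two scalars and one momentum. By Eq. (2), the only effect on Eq. (13) is therefore

$$
Z\ \to\ \mathcal Z=Z-\frac{\cot\beta\;\Pi}{s+M_H^2}.\tag{16}
$$

Terms of order $v^2$ in $\Pi$ can be dropped.

Let $\tilde m_1$ and $\tilde m_2$ be the masses of the doublet and singlet sfermions in the inner loop. Two vertices of Eq. (3) give a mixing equal to $n_c/16\pi^2$ times the product of the couplings times ${\rm const}-\ell(s)$, where

$$
\ell(s)=\int dz\,\ln\left[1+\frac{z(1-z)s}{z\tilde m_1^2+(1-z)\tilde m_2^2}\right].
$$

For the light doublet, the tadpole condition removes the constant, and the contribution to $Z$ follows from the Goldstone mixing.

Quartic vertices give only constants. The transverse sfermion vertex is of order $1/M_S^2$, so its dependence on $m_t$ in Eq. (11) is of order $1/M_S^4$.

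In Eq. (9), setting $m_a=m_t$ lowers $\zeta$ by $\varphi(s/m_t^2)$, where

$$
\varphi(r)=2\!\int\! dz\,z\ln\left(1+\frac1{zr}\right)=\ln\left(1+\frac1r\right)+\frac1r-\frac{\ln(1+r)}{r^2}.
$$

Summing over $a$ with Eq. (4), and including the counterterms, we obtain

$$
Z=\delta Z+\sum_f\frac{n_cy_f}{16\pi^2}\left\{\rho_f^*\left[2-\ln\frac s{\mu_R^2}+A_\rho(A_f^*-\mu\tan\beta)\frac{\ell(s)}s\right]-\xi_f^*\,\varphi\!\left(\frac s{m_t^2}\right)\right\},
$$

$$
\Pi=\delta m^2+s\tan\beta\,\delta Z+\sum_f\frac{n_cy_f\rho_f^*}{16\pi^2}\left\{s\tan\beta\left[2-\ln\frac s{\mu_R^2}\right]+A_\rho(A_f^*\tan\beta+\mu)\,\ell(s)\right\}.
$$

Here $\delta Z$ is the kinetic mixing counterterm of $L_i$ and $H_d$. The term $\delta m^2$ is the soft bilinear that remains after the tadpole condition.

Bilinear couplings are thus needed as counterterms, and the statement that they vanish requires a definition. Let $\Delta$ be the dispersive part of $\Pi$ at $k^2=M_H^2$. It is unchanged by the field redefinition $H_d\to H_d+\epsilon L_i$. Eliminating $\delta m^2$ in its favor gives

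$$
\mathcal Z=\sum_f\frac{n_cy_f}{16\pi^2}\Lambda_f(s)-\frac{\Delta\cot\beta}{s+M_H^2},\tag{17}
$$

$$
\begin{aligned}
\Lambda_f={}&\rho_f^*\bigg[\frac{M_H^2}{s+M_H^2}\ln\frac{M_H^2}s+A_\rho(A_f^*-\mu\tan\beta)\frac{\ell(s)}s\\
&\qquad-A_\rho(A_f^*+\mu\cot\beta)\frac{\ell(s)-{\rm Re}\,\ell(-M_H^2)}{s+M_H^2}\bigg]-\xi_f^*\,\varphi\!\left(\frac s{m_t^2}\right).
\end{aligned}\tag{18}
$$

Both $\delta Z$ and $\mu_R$ have cancelled between the $W$ and the charged Higgs diagrams, as they must.

The $\Delta$ term is the one-loop bilinear effect of Ref. [6]. It has only a single logarithm. We define the purely trilinear contribution by $\Delta=0$, meaning no slepton–Higgs mixing on the heavy Higgs mass shell.

## VI. Diagram with higgsino exchange

Let $\chi$ be the charged higgsino, with left-handed component $\tilde H_d^-$. The relevant terms are

$$
\mathcal L=\bar\chi(\hat P-\mu P_L-\mu^*P_R)\chi+\left[(V\rho)^*_{tk}\,\tilde t_L\bar d_kP_Le_i+\bar\chi\,\mathcal J+\bar e_i(\mathcal SP_L-\mu_i^*P_R)\chi+{\rm H.c.}\right].
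$$

Here $\mathcal J=h_tV_{tk}\tilde t_R^*P_Ld_k$, and $\mu_i$ is the bilinear counterterm.

The mixing $\mathcal S$ comes from two fermion–sfermion loops, $n=1,2$. Their scalar masses are $\tilde m_n$, and their fermion charges are $Q_1=Q_j$ and $Q_2=-Q_a$. Equation (7) gives

$$
\mathcal S\simeq C\sum_n\left[\hat k\,\gamma_n-\frac{eQ_n}4\{\sigma F,\hat k\}\,\omega_n\right],\qquad C=\frac{n_cy_f\rho_f}{16\pi^2\cos\beta},
$$

$$
\gamma_n=-\!\int\! dz\,z\ln\frac{D_n}{\mu_R^2},\qquad \omega_n=\int\! dz\,\frac{z(1-z)}{D_n},\qquad D_n=z\tilde m_n^2+z(1-z)s .
$$

The field equations of $\chi$ and $e_i$ are solved by

$$
P_Le_i=(\mu^*\hat P^{-1}\mathcal S-\mu_i^*)\,(\hat P^2-|\mu|^2)^{-1}\mathcal J .
$$

We fix $\mu_i$ by requiring the first factor to vanish at $k=F=0$. This condition is also invariant under $H_d\to H_d+\epsilon L_i$.

We solve $\hat PX=\mathcal S$ with Eq. (6), and average the terms linear in $F$ over the directions of $k$. The first factor becomes $\mu^*C\,(\bar\gamma+\frac14e\,\eta\,\sigma F)$, where

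$$
\bar\gamma=-\sum_n\int\! dz\,z\ln\left[1+\frac{(1-z)s}{\tilde m_n^2}\right],\qquad
\eta=\sum_n\int\! dz\,\frac{(1-z)(z-Q_n)}{\tilde m_n^2+(1-z)s}.
$$

The second factor is $-(s+|\mu|^2)^{-1}-\frac12e\,\sigma F\,(s+|\mu|^2)^{-2}$.

The loop is closed by $\langle\tilde t_L\tilde t_R^*\rangle=im_tX_t^*R$, with $R=[(s+m^2_{\tilde t_L})(s+m^2_{\tilde t_R})]^{-1}$. When the external momentum $p$ is routed through this line, the angular average is $R-p^2(s^2R')'/2s$, with primes denoting $d/ds$. Equation (8) gives

$$
c^*=e\,\frac{h_tm_tX_t^*\mu^*\xi^*_{tk}\,C}{16\pi^2}\,J_\gamma .\tag{19}
$$

For the gluon, $eJ_\gamma$ is replaced by $g_sJ_g$. The loop functions are

$$
J_g=-\frac14\int ds\,\frac{\bar\gamma\,(s^2R')'}{s+|\mu|^2},\qquad
J_\gamma=\int ds\,sR\left[\frac{\eta}{4(s+|\mu|^2)}+\frac{\bar\gamma}{2(s+|\mu|^2)^2}\right]-\frac{J_g}3 .\tag{20}
$$

As a check, take $\bar\gamma=1$, $\eta=0$ and unit masses. Then $J_\gamma=5/72$ and $J_g=1/24$, which are the known higgsino coefficients of $b\to s\gamma$ and $b\to sg$ [11].

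## VII. Analysis

### A. The complete top quark dependence

By Eq. (4), each sum over up-type flavors in Eq. (11) splits into a massless term and a difference between the top and the massless term. The differences converge at $s\sim m_t^2$, so we may replace $s+M^2$ by $M^2$ in them.

Let $x=m_t^2/m_W^2$ and $h(x)=x\ln x/(x-1)$. We use $g^2/2=y_t^2/x$ and

$$
\int\frac{ds\;m^2}{(s+m_W^2)(s+m^2)}=h\!\left(\frac{m^2}{m_W^2}\right).
$$

The differences in the inner loop, in the second loop and in both are then

$$
T_1=-\frac1x\!\int\! dz\,q\,h\!\left(\frac xz\right),\quad
T_2=-\frac{h(x)}x\!\int\! dz\,q,\quad
T_3=\frac1x\!\int\! dz\,q\,\frac{h(x)-z\,h(x/z)}{1-z}.
$$

Adding Eqs. (11), (14) and (19), we arrive at our main result. For an external charged lepton or down-type quark $\psi$,

$$
\boxed{\begin{aligned}
d^{(t)}_\psi=\frac{e\,y_t^2}{(16\pi^2)^2}\sum_fn_cm_f\,{\rm Im}\bigg[&\frac{\rho_\psi\xi_f^*T_1+\xi_\psi\rho_f^*T_2+\xi_\psi\xi_f^*T_3}{M^2}\\
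&+\xi_\psi\!\int\!\frac{ds\,\Lambda_fw_\gamma}{s+M^2}-\xi_\psi\rho_f^*\frac{4\mu X_t}{\sin2\beta}J_\gamma\bigg],\\
\tilde d^{(t)}_\psi=\frac{y_t^2}{(16\pi^2)^2}\sum_fn_cm_f\,{\rm Im}\bigg[&\xi_\psi\!\int\!\frac{ds\,\Lambda_fw_g}{s+M^2}-\xi_\psi\rho_f^*\frac{4\mu X_t}{\sin2\beta}J_g\bigg].
\end{aligned}}\tag{21}
$$

A sum over $i$ is understood. Only the $T_1$ term is contained in Ref. [2]. It is the only one present for a lepton, so the top quark dependence of the known lepton formula is complete at this order. All the other terms are additional contributions to the quark moments.

For $A_\rho=0$ the integrals are elementary (see the Appendix). With $L_H=\ln(M_H^2/m_t^2)$ and $r=M_H^2/M^2$,

$$
M^2\!\int\!\frac{ds\,\Lambda_fw_\gamma}{s+M^2}=\rho_f^*\left[\frac{L_H^2}3-\frac{L_H}2-\frac16-\frac{r\ln^2r}{3(r-1)}\right]+\xi_f^*\left(\frac{\pi^2}{18}-\frac43\right),\tag{22}
$$

$$
M^2\!\int\!\frac{ds\,\Lambda_fw_g}{s+M^2}=\rho_f^*\left[\frac{L_H^2}2-\frac{3L_H}2+\frac12-\frac{r\ln^2r}{2(r-1)}\right]+\xi_f^*\left(1-\frac{\pi^2}6\right).\tag{23}
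$$

### B. Constraints on products containing $\lambda'_{i31}$

Following Ref. [1], we set all heavy masses to $M=1$ TeV. With $m_t=163$ GeV we have $x=4.11$, $L=3.63$ and $y_t^2=0.88$. For a quark loop, $T_1=-0.16$, $T_2=-0.08$ and $T_3=0.07$. For a lepton loop, $T_2=0.23$.

Take $a_\rho=\mu A_\rho/M^2$ and $a_t=\mu X_t/M^2$ to be real, and keep only the soft terms enhanced by $\tan\beta$. Without the $T_1$ term, the brackets of Eq. (21), multiplied by $M^2$, are

$$
\begin{aligned}
\text{EDM:}\quad&\xi_\psi\rho_f^*\left[2.41+T_2-(0.293\,a_\rho+0.030\,a_t)\tan\beta\right]-0.72\,\xi_\psi\xi_f^*,\\
\text{chromo-EDM:}\quad&\xi_\psi\rho_f^*\left[1.64-(0.315\,a_\rho+0.002\,a_t)\tan\beta\right]-0.64\,\xi_\psi\xi_f^*.
\end{aligned}\tag{24}
$$

The longitudinal terms exceed the transverse ones by about an order of magnitude. The enhanced $a_\rho$ term comes from the light doublet, so it does not depend on $M_H$.

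For the down quark, $\lambda'_{i31}$ gives $\xi_d=V_{td}^*V_{tb}\lambda'^*_{i31}$. We use the neutron limit [3] and the relation $d_n=0.73\,d_d+0.20\,e\,\tilde d_d$ adopted in Ref. [2]. The other inputs are $|V_{td}|=0.0086$, $|V_{ts}|=0.041$, $m_b(m_t)=2.75$ GeV and $m_s(m_t)=53$ MeV.

Table I shows two cases. Case I has $A_\rho=X_t=0$. Case II has $a_\rho=a_t=1$ and $\tan\beta=40$; the opposite sign gives stronger limits.

**Table I.** Upper bounds on the imaginary part of each product, taken together with the phase of its CKM factor. The "rescaled" column multiplies the bounds of Ref. [1] by 0.40, to account for the newer neutron limit and matrix element. These products do not enter the down quark EDM of Ref. [2].

| Product | Ref. [1] | Rescaled | Case I | Case II |
|---|---|---|---|---|
| $\lambda'^*_{i31}\lambda'_{i33}$ | 18 | 7.2 | 0.27 | 0.034 |
| $\lambda'^*_{i31}\lambda_{i33}$ | 11 | 4.4 | 0.75 | 0.17 |
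| $\lambda'^*_{i31}\lambda'_{i22}$ | 200 | 80 | 9 | 1.9 |
| $\lambda'^*_{i31}\lambda_{i22}$ | 180 | 72 | 13 | 2.9 |
| $\lambda'^*_{i31}\lambda'_{i23}$ | 110 | 44 | 14 | 14 |

At equal experimental and hadronic input, the first bound improves by a factor of 27 in Case I and about 200 in Case II. Real couplings are also constrained, through the phase of $V_{td}$.

For $\lambda'_{i21}$, the bounds are weaker than those in the table by $|V_{tb}/V_{ts}|\approx24$. The larger factor $V_{cd}$ used in Ref. [1] cancels in our basis by Eq. (4).

The numbers in the table are leading order estimates. They omit QCD running and higher order $\tan\beta$ corrections, and the chromo-EDM coefficient has an uncertainty of order one. Power corrections are also visible at 1 TeV: integrating the first term of Eq. (18) exactly changes 2.41 to 2.7 and 1.64 to 2.3. As in Refs. [1,2], we assume no cancellation against other sources and do not impose neutrino masses. The latter restrict $\lambda_{i33}$ and $\lambda'_{i33}$ strongly unless their contributions cancel or sfermion mixing is small.

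These are the strongest EDM limits we know of on these products, but in general they are not the strongest limits overall. For products of the type in the first row, $B_d$ mixing gives a few times $10^{-2}$ at 1 TeV [12], which Case II just reaches. For the second row, the $B_d\to\tau^+\tau^-$ bound of Ref. [13], rescaled to the LHCb limit [14], is about 0.24, slightly weaker than Case II. A neutron sensitivity of $10^{-27}\,e$ cm would tighten every entry by a further factor of 18.

## VIII. Conclusion

We have obtained all two-loop terms of the fermion dipole moments that depend on the top Yukawa coupling, at second order in the lepton number violating trilinear couplings and at order $1/M_S^2$. They are given by Eq. (21).

For down-type quarks, the generation changing effect is dominated by the mixing of the slepton with the longitudinal $W$ and the charged Higgs boson, which earlier calculations omit. This mixing gives a double logarithm, a chromo-EDM even for an inner lepton loop, and a $\tan\beta$ enhanced dependence on the soft RPV terms. It brings the neutron EDM bounds on $\lambda'^*_{i31}\lambda'_{i33}$ and $\lambda'^*_{i31}\lambda_{i33}$ from above 10 to below 1, and to the level of $B$ physics at large $\tan\beta$.

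## Appendix: Loop integrals

Put $b=m_t^2$ and $w_\gamma=\frac23w_g+w_1$. Then

$$
w_g=\tfrac12\partial_b^2\frac{b^2}{s+b},\qquad w_1=-\left(b\,\partial_b+\tfrac12b^2\partial_b^2\right)\frac1{s+b}.
$$

The $\rho_f^*$ terms of Eqs. (22) and (23) follow by partial fractions from

$$
\int\frac{ds\,\ln(M_H^2/s)}{(s+b)(s+b')}=\frac{\ln^2(b/M_H^2)-\ln^2(b'/M_H^2)}{2(b'-b)} .
$$

The $\xi_f^*$ terms follow from the substitution $t=r/(1+r)$, applied to the three terms of $\varphi$. With $\zeta_2=\pi^2/6$,

$$
\int_0^\infty\frac{dr\,r\,\varphi}{(1+r)^2}=(\zeta_2-1)+1-(\zeta_2-1)=1,
$$

$$
\int_0^\infty\frac{dr\,r\,\varphi}{(1+r)^3}=\tfrac14+\tfrac12-(\zeta_2-\tfrac54)=2-\zeta_2 .
$$

For the remaining integrals, set all heavy masses to 1. A kernel $K(s)$ that is regular at $s=0$ satisfies, to leading order in $m_t^2$,

$$
\int\! ds\,Kw_g=K(0)\left(L-\tfrac32\right)+\kappa,\qquad
\int\! ds\,Kw_1=\tfrac12K(0),\qquad
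\kappa=\int\!\frac{ds}s\left[K-\frac{K(0)}{1+s}\right].
$$

We use $\ell(s)=s\int_4^\infty dt\,\sqrt{1-4/t}\,/[t(t+s)]$. For the light doublet, $K=\ell/[s(1+s)]$, so $K(0)=1/6$ and

$$
\kappa=-\int_4^\infty dt\,\frac{\sqrt{1-4/t}\,\ln t}{t^2(t-1)}\approx-0.040 .
$$

For the heavy doublet, $K=-[\ell(s)-\ell(-1)]/(1+s)^2$, so $K(0)=\pi/\sqrt3-2$ and

$$
\kappa=\int_4^\infty dt\,\frac{\sqrt{1-4/t}\,\ln t}{t(t-1)^2}\approx0.046 .
$$

The resulting photon and gluon integrals are $(0.293,\,0.315)$ for the light doublet and $(-0.327,\,-0.350)$ for the heavy one. The $A_\rho A_f^*$ terms therefore nearly cancel.

For the higgsino, $Q_1+Q_2=-1$ gives

$$
\bar\gamma=\frac32+\frac1s-\frac{(1+s)^2}{s^2}\ln(1+s),\qquad
s\eta=(2+3s)\,\frac{s-\ln(1+s)}{s^2}-1 .
$$

The integrals needed are

$$
\int\!\frac{ds\,s\bar\gamma}{(1+s)^4}=\frac{19}{12}-\zeta_2,\qquad
\int\!\frac{ds\,s\bar\gamma}{(1+s)^5}=\frac{13}8-\zeta_2,\qquad
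\int\!\frac{ds\,s\eta}{(1+s)^3}=3\zeta_2-\frac{19}4 .
$$

Hence $J_g=\frac{79}{48}-\zeta_2\approx0.0009$ and $J_\gamma=\frac7{12}\zeta_2-\frac{17}{18}\approx0.0151$.
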